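# Self-Weighted Regularization in Matrix Completion: Optimal Rates without Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $d_1\times d_2$ matrix of rank $r$ from $n$ noisy entries at uniformly random positions, with no condition on its coherence, its entries or its singular values. Some rows and columns must then be given up. We determine how many, and how accurately the rest can be estimated. With $d=d_1+d_2$ and $\pi_0=n/(d_1d_2)$, a polynomial-time estimator gives up $O(r\pi_0^{-1}\log(e+\pi_0d))$ rows and columns. On the rest, its error is proportional to the noise level: the mean squared error is $O(\sigma^2rd/n)$ for Gaussian noise when $\pi_0d\ge\log d$. Matching lower bounds show that both orders are optimal. In particular, the sample size needed to complete all but a small fraction $\epsilon$ of the rows and columns of a square matrix is of exact order $(rd/\epsilon)\log(r/\epsilon)$. The estimator learns a weight for each row and column along with the matrix. It adapts to the noise level and allows approximately low-rank targets and corrupted rows and columns.

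## 1 Introduction

Let $\Theta\in\mathbb R^{d_1\times d_2}$ be unknown, and suppose that the data are
$$y_i=\Theta_{\omega_i}+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where the positions $\omega_i$ are iid and uniform and the noise level is $\sigma$. Put $d=d_1+d_2$ and $\pi_0=n/(d_1d_2)$, and assume $\pi_0\le1$. A matrix of rank $r$ has about $rd$ parameters. One therefore hopes for mean squared error $\sigma^2rd/n$, and for exact recovery when $\sigma=0$.

Two kinds of results approach this goal. The first assumes bounded entries [10, 15, 17]. The error bounds then involve $\max(\sigma^2,\|\Theta\|_\infty^2)$ and do not vanish with the noise. The second assumes that the singular vectors are incoherent. Nuclear norm minimization is then exact for noiseless data [3, 4], at a sample size recently shown to be optimal [11, 21]. Error bounds proportional to $\sigma$ were obtained under coherence conditions by Keshavan, Montanari and Oh [14], by Sun and Zhang [18] for their calibrated spectrum E-net, and in [6] for the spectrum Lasso. These three results need a sample size at least quadratic in $r$.

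Our goal is an error bound proportional to the noise when only the rank is restricted. Such a bound cannot hold for the whole matrix, since a single large entry is usually not observed. Following Kelner, Li, Liu, Sidford and Tian [13], we measure the error after deleting a few rows and columns. Call a row or a column a *line*. For a set $B$ of lines, let $M_{-B}$ be $M$ with those lines set to zero, and define
$$\|M\|_{(F,m)}=\min_{|B|\le m}\|M_{-B}\|_{(F)}.$$
It was shown in [13] that 99% of the rows and columns can be completed from $rd^{1+o(1)}$ entries, up to logarithmic factors that depend on the accuracy. The error there is bounded by the Frobenius norm of the entire noise matrix. In model (1) this gives mean squared error $\sigma^2$, however large $n$ is.

We determine the optimal order of both the number of deleted lines and the error. Let
$$L=\log(e+\pi_0d).$$
For every $\Theta$ of rank at most $r$, under Gaussian noise with $\pi_0d\ge\log d$, our estimator satisfies
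$$\frac{\|\widehat\Theta-\Theta\|^2_{(F,\;CrL/\pi_0)}}{d_1d_2}\le C\,\frac{\sigma^2rd}{n}\tag{2}$$
with high probability, up to a numerical tolerance that affects only the running time. For noiseless data the condition $\pi_0d\ge\log d$ is not needed. No estimator can delete a smaller order of lines, even for noiseless data. No estimator can attain a smaller order of error, even after deleting a constant fraction of the lines.

The estimator gives each line a weight $w_j\in(0,1]$. Let $\mathcal D_w$ multiply each line by its weight, and let $s_k(\cdot)$ denote singular values. Let $Y$ and $\mathcal HM$ be the matrices obtained by accumulating the values $y_i$ and $M_{\omega_i}$, respectively, at the sampled positions. We propose the criterion
$$F(M,w)=\frac{\delta}{2\lambda^2}\sum_k\Big\{s_k\Big(\frac{\mathcal D_w(Y-\mathcal HM)}{\pi_0}\Big)-2\lambda\Big\}_+^2+\sum_k\log\Big\{1+\frac\delta\lambda s_k(\mathcal D_wM)\Big\}-\alpha\sum_{j=1}^d\log w_j.\tag{3}$$
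The first term disregards residuals of small spectrum norm. The second is the log-determinant surrogate for the rank [9]. The third charges a price for lowering a weight. The criterion is not convex, but we show that all of its local minimizers are accurate. So are the approximate ones that a simple descent algorithm finds.

Rescaling lines to reduce coherence is an established idea. It was analyzed in [5] for weights adapted to the leverage scores, and [20] proposed estimating such weights from the data. The weights in (3) are modeled on a lemma of Cohen et al. [8], which states that lowering the weights of a few rows makes all leverage scores small.

Section 2 gives the algorithm, Section 3 the error bounds and Section 4 the lower bounds. Section 5 proves the main result, and Section 6 contains the remaining proofs.

We write $\|\cdot\|_{(N)}$, $\|\cdot\|_{(S)}$ and $\|\cdot\|_{(F)}$ for the nuclear, spectrum and Frobenius norms, and $E_\omega$ for the unit matrix at $\omega$. Thus $Y=\sum_iy_iE_{\omega_i}$ and $\mathcal HM=\sum_iM_{\omega_i}E_{\omega_i}$. Put $\mathcal A=\mathcal H/\pi_0$ and $\|M\|_{(\mathcal A)}^2=\langle M,\mathcal AM\rangle=\pi_0^{-1}\sum_iM_{\omega_i}^2$. The maps $\mathcal D_w$ and $M\mapsto M_{-B}$ commute with $\mathcal A$ and do not increase any of these four norms. The letters $C,c$ denote positive numerical constants. Concavity of the logarithm gives
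$$L/\pi_0\ge\log(e+d).\tag{4}$$

Lines are indexed by $j=1,\dots,d$, rows first. Let $M=\sum_ks_ku_kv_k^\top$ be a compact singular value decomposition (SVD), and let $z_k\in\mathbb R^d$ stack $u_k$ above $v_k$. For a function $\varphi\ge0$, define
$$\ell_j(M;\varphi)=\sum_k\varphi(s_k)z_{kj}^2,\qquad \nu_j(M)=\sum_ks_kz_{kj}^2.$$
Then $\sum_j\ell_j(M;\varphi)=2\sum_k\varphi(s_k)$. By Cauchy–Schwarz, the submatrix with rows $I$ and columns $J$ satisfies
$$\|M_{I\times J}\|_{(N)}\le\Big(\sum_{j\in I}\nu_j(M)\Big)^{1/2}\Big(\sum_{j\in J}\nu_j(M)\Big)^{1/2}.\tag{5}$$

## 2 An algorithm for self-weighted regularization

We begin with the effect of rescaling one line.

**Lemma 1.** *Let $\psi(s)=s$ or $\psi(s)=\log(1+s)$. Multiplying line $j$ of $M$ by $\sqrt{1+\theta}$, where $\theta>-1$, changes $\sum_k\psi(s_k(M))$ by at most $(\theta/2)\,\ell_j(M;s\psi'(s))$.*

*Proof.* Suppose that the line is a row $x^\top$. Then $A=M^\top M$ becomes $A+\theta xx^\top$, and both matrices are positive definite on the row space of $M$. The function $\phi(t)=\psi(\sqrt t)$ is concave. Hence, on that space, $\operatorname{tr}\phi(A+\theta xx^\top)\le\operatorname{tr}\phi(A)+\theta x^\top\phi'(A)x$. Substitute $x=\sum_ks_ku_{kj}v_k$. Columns are handled by transposition. ∎

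The inputs of the method are an integer $r\ge1$, a number $m$ of lines and a tolerance $\lambda_0>0$. We assume throughout Sections 2, 3 and 5 that
$$rL/\pi_0\le m\le d,\qquad \alpha=\delta^2r/m,\tag{6}$$
where $\delta\le1/4$ is a numerical constant fixed in Section 5.

For a pair $(M,w)$ and a penalty level $\lambda$, put
$$X=(\delta/\lambda)\mathcal D_wM,\qquad R=(\delta/\lambda)\mathcal D_w(Y/\pi_0-\mathcal AM).$$
Let $G$ be $R$ with each singular value $s$ replaced by $(s-2\delta)_+$, and let $\Gamma=\mathcal AG/\delta$. In this notation
$$F=\|G\|_{(F)}^2/(2\delta)+\sum_k\log(1+s_k(X))-\alpha\sum_j\log w_j.$$
Split the SVD of $X$ as $X=X_1+X_0$, where $X_1$ contains the singular values greater than 1. Define the *load* of line $j$ and the total load by
$$b_j=\ell_j\big(X;\tfrac s{1+s}\big)+\ell_j\big(G;\tfrac{s^2}\delta+2s\big),\qquad T=\frac12\sum_jb_j.$$
The load is the derivative of the first two terms of $F$ with respect to $\log w_j$. We call $(M,w)$ *balanced* if the following conditions hold.

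- **(B1)** $\|\Gamma\|_{(S)}\le2$.
- **(B2)** $\langle\Gamma,X_0\rangle\ge\|X_0\|_{(N)}/4-1$.
- **(B3)** $b_j\le2\alpha$ for all $j$, and $b_j\ge\alpha/2$ whenever $w_j<1$.

Let $\Lambda\in[1,d^2]$ be the operator norm of $\mathcal A$, and put $\eta=\delta/(2\Lambda^2)$.

**Algorithm 1.** Start with $M=0$ and all weights equal to the largest $w_0\in\{e^{-k\alpha/10}:k=0,1,\dots\}$ with $w_0^2\|Y\|_{(S)}\le2\pi_0\lambda$. Until the pair is balanced, perform one applicable step.

- If (B1) fails, keep $w$ and replace $X$ by $X+\eta uv^\top$, where $u,v$ are leading singular vectors of $\Gamma$.
- If (B2) fails, keep $w$ and replace $X$ by $X-\eta X_0$.
- If (B3) fails at line $j$, keep $M$. Multiply $w_j$ by $e^{-\alpha/10}$ if $b_j>2\alpha$, and by $e^{\alpha/10}$ otherwise.

Return $\widehat\Theta_\lambda=(\lambda/\delta)\mathcal D_w^{-1}X_1$.

**Theorem 1.** *For any data, Algorithm 1 stops after at most $Cd^5\log\{2+\|Y\|_{(S)}/(\pi_0\lambda)\}$ iterations. Moreover, every local minimizer of (3) is balanced.*

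Each iteration needs three SVDs, which we treat as exact operations.

The penalty level is chosen from the data. Let $\hat\lambda$ be the smallest $\lambda\in\{\lambda_0,2\lambda_0,4\lambda_0,\dots\}$ at which the final pair has $T\le2500r$. Our estimator is
$$\widehat\Theta=\widehat\Theta_{\hat\lambda}.\tag{7}$$
Once $2\pi_0\lambda\ge\|Y\|_{(S)}$, the initial pair is balanced with $T=0$. Thus the number of runs is also logarithmic in $\|Y\|_{(S)}/(\pi_0\lambda_0)$.

## 3 Analysis of estimation accuracy

Our main theorem is deterministic. It uses one property of the sampled positions, which the following lemma supplies.

**Lemma 2.** *There is a numerical constant $C_0\ge1$ such that, with probability at least $1-d^{-3}$, the following holds. For all $a>0$ and all $Z$ with $\max_j\nu_j(Z)\le a$,*
$$\|Z\|_{(F)}^2\le C_0\{\|Z\|_{(\mathcal A)}^2+\mathrm{Rem}\},\qquad \|Z\|_{(\mathcal A)}^2\le C_0\{\|Z\|_{(F)}^2+\mathrm{Rem}\},\tag{8}$$
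*where $\mathrm{Rem}=(aL/\pi_0)(\|Z\|_{(N)}+a/\pi_0)$.*

**Theorem 2.** *Suppose that the positions satisfy (8), and let the values $y_i$ be arbitrary. Let $M^*$ have rank at most $r$, and let $B_0$ be a set of at most $4m$ lines. Write*
$$y_i=M^*_{\omega_i}+\xi_i+\xi_i'$$
*in any way for the positions $\omega_i$ on no line of $B_0$, and put $\xi_i=\xi_i'=0$ for the others. Define*
$$\lambda_*=\max\Big\{\frac1{\pi_0}\Big\|\sum_i\xi_iE_{\omega_i}\Big\|_{(S)},\ \Big(\frac1{r\pi_0}\sum_i\xi_i'^2\Big)^{1/2}\Big\}.$$
*Then the estimator (7) has rank at most $5000r$, and*
$$\|\widehat\Theta-M^*\|_{(F,\,Cm)}\le C\sqrt r\,\max(\lambda_*,\lambda_0).\tag{9}$$

The proof uses only that the pairs are balanced, so it also applies to any local minimizers of (3). One sample of positions works for all matrices and all errors, including those chosen after seeing the positions. For noiseless data of rank $r$ we have $\lambda_*=0$, and any accuracy is reached from the same sample.

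We now return to model (1). The target need not have low rank. Let
$$\Delta_r=\min_{\operatorname{rank}(M)\le r}\|\Theta-M\|_{(F,m)}.$$

**Theorem 3.** *Let $\Theta$ be any matrix, and let the errors be independent of the positions. An adversary who sees all the data may replace the observations on any $m$ lines.*

*(i) Let the errors be iid $N(0,\sigma^2)$, and suppose that $\pi_0d\ge\log d$ or $\sigma=0$. Then, with probability at least $1-5d^{-3}$,*
$$\|\widehat\Theta-\Theta\|_{(F,\,Cm)}^2\le C\big\{\Delta_r^2+\sigma^2rd/\pi_0+r\lambda_0^2\big\}.\tag{10}$$

*(ii) Let the errors be independent, with mean zero and variances at most $\sigma^2$, and let $0<\gamma<1$. Then (10) holds with $\sigma$ replaced by $\sigma d/(\gamma m)$, with probability at least $1-\gamma-2d^{-3}$.*

Part (i) with $m=rL/\pi_0$ gives (2). For square matrices and $m$ a fixed fraction of $d$, part (ii) gives mean squared error $O(\sigma^2rd/n)$ from $n\gtrsim rd\log(2r)$ observations, assuming only finite variance. In that case a fixed fraction of the lines, independent of $r$, may be corrupted.

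Compared with [15, 17], the size of the entries no longer appears. Let $\operatorname{rank}(\Theta)\le r$ and $m=rL/\pi_0$. Since $Cm$ lines contain at most $Cmd$ entries, (10) implies, for all $b>0$ at once,
$$\frac1{d_1d_2}\sum_\omega\min\{(\widehat\Theta_\omega-\Theta_\omega)^2,b^2\}\le C(\sigma^2+b^2L)\frac{rd}n+\frac{Cr\lambda_0^2}{d_1d_2}.$$
The rate in [15] is $\max(\sigma^2,\|\Theta\|_\infty^2)\,rd(\log d)/n$. It follows by clipping $\widehat\Theta$ at $\|\Theta\|_\infty$ and taking $b=2\|\Theta\|_\infty$. Our bound holds at every level $b$, however large the entries are.

Compared with [13], the main gain is that the noise is averaged, so that the mean squared error is $\sigma^2rd/n$ rather than $\sigma^2$. In addition, the sample size has the optimal order and does not depend on the accuracy, and the output has rank $O(r)$ rather than $rd^{o(1)}$. The algorithm of [13] is much faster than ours.

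Compared with [6, 14, 18], we need no condition on coherence, spikiness or singular values, and the number of deleted lines is linear in $r$. Those papers, like [11, 21], control the whole matrix under their assumptions, and Theorem 3 does not imply their results. The deleted lines are not identified by our estimator. In general they cannot be, because the data do not reveal the location of an unobserved spike.

## 4 Lower bounds

**Theorem 4.** *There is a numerical constant $c>0$ such that the following holds for $r\le c\min(d_1,d_2)$ and any estimator $\widetilde\Theta$, possibly randomized.*

*(i) Let $\sigma=0$ and $m\le c\min(rL/\pi_0,d_1,d_2)$. For every $b>0$, some $\Theta$ of rank at most $r$ satisfies*
$$P\{\|\widetilde\Theta-\Theta\|_{(F,m)}>b\}\ge1/2.$$

*(ii) Let the errors be iid $N(0,\sigma^2)$ and $m\le\min(d_1,d_2)/8$. Some $\Theta$ of rank at most $r$ satisfies*
$$P\{\|\widetilde\Theta-\Theta\|^2_{(F,m)}\ge c\sigma^2rd/\pi_0\}\ge1/2.$$

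Deleting $\min(d_1,d_2)$ lines removes the whole matrix. Theorems 3 and 4 therefore show that the number of lines that must be given up has exact order
$$\min\{r\pi_0^{-1}\log(e+\pi_0d),\ d_1,\ d_2\}.$$
For square matrices and small $\epsilon$, this is of order $\epsilon d$ when $n\asymp(rd/\epsilon)\log(r/\epsilon)$, provided that this sample size is at most $d_1d_2$. In particular, the parameter count $rd$ is not sufficient for large $r$.

## 5 Proof of Theorem 2

The proof needs two more lemmas. The first is a nuclear norm version of the reweighting lemma in [8].

**Lemma 3.** *For any $Z$ and $a>0$, there is $v\in(0,1]^d$ such that $\nu_j(\mathcal D_vZ)\le a$ for all $j$, and at most $2\|\mathcal D_vZ\|_{(N)}/a$ of the $v_j$ are less than 1.*

*Proof.* The function $\|\mathcal D_vZ\|_{(N)}-a\sum_j\log v_j$ attains its minimum on $(0,1]^d$. At a minimizer, Lemma 1 gives $\theta\nu_j(\mathcal D_vZ)\ge a\log(1+\theta)$ whenever $v_j\sqrt{1+\theta}\le1$. Letting $\theta\uparrow0$ yields $\nu_j(\mathcal D_vZ)\le a$. If $v_j<1$, letting $\theta\downarrow0$ yields equality. Finally, $\sum_j\nu_j(\mathcal D_vZ)=2\|\mathcal D_vZ\|_{(N)}$. ∎

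**Lemma 4.** *Let $\varphi(s)=s^2/(1+s^2)$ and $\kappa(X)=\sum_k\varphi(s_k(X))$. Then, for any set $B$ of lines,*
$$\kappa(X)\le\kappa(X_{-B})+\sum_{j\in B}\ell_j(X;\varphi).$$

*Proof.* For a row $x_j^\top$ we have $\ell_j(X;\varphi)=x_j^\top(I+X^\top X)^{-1}x_j$, and these numbers sum to $\kappa(X)$. For a column, $\ell_j(X;\varphi)$ is the corresponding diagonal entry of $I-(I+X^\top X)^{-1}$. Deleting rows decreases $X^\top X$ in the positive semidefinite order. It therefore increases $\ell_j$ at the surviving rows and decreases $\ell_j$ at all columns. The first fact proves the claim for the rows in $B$. Apply the transposed argument to the columns in $B$, and use the second fact. ∎

**Proof of Theorem 2.** Fix $\lambda$ and a balanced pair. We first bound the error in terms of $T$, and then bound $T$ when $\lambda\ge\lambda_*$. In Steps 1 and 2, the constants $C$ do not depend on $\delta$. Put
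$$\rho=\max(1,\lambda_*/\lambda),\qquad X^*=(\delta/\lambda)\mathcal D_wM^*,\qquad Z=(X^*-X)_{-B_0},$$
$$g=\|G\|_{(F)}^2/\delta+2\|G\|_{(N)},\qquad h=\operatorname{rank}(X_1),\qquad t=\|X_0\|_{(N)}.$$
Since $T=g+\sum_ks_k(X)/(1+s_k(X))$, we have
$$g\le T,\qquad h+t\le2T,\qquad T\le g+h+t.\tag{11}$$
Off the lines of $B_0$, the matrix $R-\mathcal AZ$ equals $(\delta/\lambda)\pi_0^{-1}\mathcal D_w\sum_i(\xi_i+\xi_i')E_{\omega_i}$. Hence every $W$ that vanishes on those lines satisfies
$$|\langle W,R-\mathcal AZ\rangle|\le\delta\rho\big\{\|W\|_{(N)}+\sqrt r\,\|W\|_{(\mathcal A)}\big\}.\tag{12}$$

*Step 1: the error is controlled by the load.* Apply Lemma 3 to $Z$ with $a=\alpha\rho/\delta$. Put
$$\widetilde Z=\mathcal D_vZ,\qquad f=\|\widetilde Z\|_{(F)},\qquad z=\|\widetilde Z\|_{(N)},\qquad B=B_0\cup\{j:v_j<1\}.$$
Then $\|Z_{-B}\|_{(F)}\le f$ and $\alpha|B|\le r+2\delta z/\rho$.

Take $W=\mathcal D_v\widetilde Z$ in (12). Since $\langle W,\mathcal AZ\rangle=\|\widetilde Z\|_{(\mathcal A)}^2$ and $\|R-G\|_{(S)}\le2\delta$,
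$$\|\widetilde Z\|_{(\mathcal A)}^2\le f\sqrt{\delta g}+3\delta\rho z+\delta\rho\sqrt r\,\|\widetilde Z\|_{(\mathcal A)}.$$
The last term is at most $\{\delta^2\rho^2r+\|\widetilde Z\|_{(\mathcal A)}^2\}/2$. Also, $a/\pi_0\le aL/\pi_0\le\delta\rho$ by (6). The first inequality in (8) now gives
$$f^2\le C\big\{f\sqrt{\delta g}+\delta\rho z+\delta^2\rho^2r\big\}.\tag{13}$$

The matrix $\widetilde Z$ is within nuclear distance $t$ of $\mathcal D_v(X^*-X_1)_{-B_0}$, which has rank at most $r+h$. By Mirsky's inequality, its singular values after the first $r+h$ sum to at most $t$. Thus
$$z\le f\sqrt{r+h}+t.\tag{14}$$
Let $T'=T+r$. From (11), (13) and (14) we obtain $f^2\le C\{\rho f\sqrt{\delta T'}+\delta\rho^2T'\}$. Consequently,
$$f^2\le C\delta\rho^2T',\qquad z\le C\rho T',\qquad \alpha|B|\le r+C\delta T'.\tag{15}$$

*Step 2: the load is at most $2500r$ when $\lambda\ge\lambda_*$.* Here $\rho=1$. Put $\beta=\sum_{j\in B}b_j$ and $K=r+f^2+\beta$. By (B3), $\beta\le2\alpha|B|$. Hence (15) gives
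$$K\le3r+C_1\delta T',\tag{16}$$
where $C_1$ depends only on $C_0$. We fix $\delta=\min\{1/4,\ 1/C_0,\ 1/(800C_1)\}$. We will prove that $T\le400K$.

The matrix $X_{-B}$ is within Frobenius distance $f$ of $X^*_{-B}$, which has rank at most $r$. So $\kappa(X_{-B})\le r+f^2$. Since $s^2/(1+s^2)\le2s/(1+s)$, Lemma 4 yields
$$h+\|X_0\|_{(F)}^2\le2\kappa(X)\le2(r+f^2+2\beta)\le4K.\tag{17}$$

Next we bound $\langle\Gamma,Z_{-B}\rangle$ from above. Write
$$Z_{-B}=W_1-X_0+W_2,\qquad W_1=(X^*-X_1)_{-B},\qquad W_2=X_0-(X_0)_{-B}.$$
By (17), $W_1$ has rank at most $5K$ and Frobenius norm at most $f+\|X_0\|_{(F)}\le3\sqrt K$. Hence $\|W_1\|_{(N)}\le7K$. The matrix $W_2$ consists of two blocks of $X_0$: the rows in $B$, and the remaining part of the columns in $B$. Since $\nu_j(X_0)\le2b_j$, inequality (5) gives $\|W_2\|_{(N)}\le2\sqrt{t\beta}$. By (B1), (B2) and $4\sqrt{t\beta}\le t/8+32\beta$,
$$\langle\Gamma,Z_{-B}\rangle\le14K-t/4+1+4\sqrt{t\beta}\le47K-t/8.\tag{18}$$

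For a lower bound, take $W=G_{-B}$ in (12):
$$\langle\Gamma,Z_{-B}\rangle=\delta^{-1}\langle G_{-B},\mathcal AZ\rangle\ge\delta^{-1}\langle G_{-B},R\rangle-\|G\|_{(N)}-\sqrt r\,\|G\|_{(\mathcal A)}.\tag{19}$$
We have $\langle G,R\rangle=\delta g$. The part of this inner product on line $j$ equals $\delta\,\ell_j(G;s^2/\delta+2s)\le\delta b_j$. Let $G_c$ be the part of $G$ whose row and column both belong to $B$. By (5) and $\nu_j(G)\le b_j/2$,
$$\langle G_c,R\rangle\ge\langle G_c,R-G\rangle\ge-2\delta\|G_c\|_{(N)}\ge-\delta\beta/2.$$
Inclusion–exclusion therefore gives $\delta^{-1}\langle G_{-B},R\rangle\ge g-3\beta/2$.

By (B3), $\nu_j(G)\le\alpha$ for all $j$. Since $\alpha L/\pi_0\le\delta^2$, the second inequality in (8) gives $\|G\|_{(\mathcal A)}^2\le C_0\delta(g+1)\le g+1$. Thus $\sqrt r\,\|G\|_{(\mathcal A)}\le(g+1)/4+r$. Also $\|G\|_{(N)}\le g/2$. Inserting these bounds in (19) yields
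$$\langle\Gamma,Z_{-B}\rangle\ge g/4-2K.\tag{20}$$

It follows from (18) and (20) that $g+t\le392K$. By (11) and (17), $T\le400K$. Now (16) gives $T\le1200r+(T+r)/2$, so $T\le2500r$.

*Step 3: conclusion.* By Step 2, $\hat\lambda\le\max(\lambda_0,2\lambda_*)$. At $\lambda=\hat\lambda$ we have $T\le2500r$, so $\operatorname{rank}(\widehat\Theta)=h\le5000r$.

Apply Step 1 at this level, and let $B'=B\cup\{j:w_j<1\}$. By (B3), at most $4T/\alpha$ weights are less than 1. Together with (15), this gives $|B'|\le Cr/\alpha\le Cm$. Off the lines of $B'$ all weights equal 1, so there
$$(\delta/\hat\lambda)(M^*-\widehat\Theta)=X^*-X_1=Z+X_0.$$
Since $\|X_0\|_{(F)}^2\le t$, (11) and (15) give
$$\|(\widehat\Theta-M^*)_{-B'}\|_{(F)}\le(\hat\lambda/\delta)(f+\sqrt t)\le C\sqrt r\,\rho\hat\lambda\le C\sqrt r\max(\lambda_*,\lambda_0).\qquad∎$$

## 6 Proofs of the remaining results

### 6.1 Proof of Lemma 2

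Related bounds with additional logarithmic factors appear in [10]. We approximate $Z$ at successive scales, as in the restricted isometry argument of [12]. The approximations come from mirror descent with the log-determinant potential, which was used for online learning in [7]. Mirror descent has also been applied to restricted isometry in the Fourier setting [2]. Here one bound on the potential pays for all scales together, and this leaves a single factor $L$.

By homogeneity, let $a=1$. Then $\|Z\|_\infty\le1$ by (5). Put $z=\|Z\|_{(N)}$, and fix $2n$ positions $\omega_1,\dots,\omega_{2n}$.

*Approximation.* Let $Q^*=I+\sum_ks_kz_kz_k^\top$, formed from the SVD of $Z$. If $\omega_i$ lies on the row $j$ and the column $j'$, define two test vectors $x_i^\pm=(\mathbf e_j\pm\mathbf e_{j'})/\sqrt2\in\mathbb R^d$. Then
$$(x_i^\pm)^\top Q^*x_i^\pm=1+\{\nu_j(Z)+\nu_{j'}(Z)\}/2\pm Z_{\omega_i}\in[1,3].$$
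For positive definite $Q$, let
$$\Phi(Q)=\operatorname{tr}(Q^{-1}Q^*)-\log\det(Q^{-1}Q^*)-d\ge0.$$
We have $\Phi(I)\le2z$.

Start from $Q=I$ and run stages $l=0,1,\dots$ with $t_l=2^{-l}$. In stage $l$, look for a test vector $x$ at which $q=x^\top Qx$ and $q^*=x^\top Q^*x$ differ by more than $t_l$. As long as there is one, add $\theta xx^\top$ to $Q^{-1}$, where $\theta=\operatorname{sign}(q-q^*)\,t_l/16$. Since $1+\theta q>0$, the matrix stays positive definite, and $\Phi$ changes by $\theta q^*-\log(1+\theta q)$.

If $q>q^*+t_l$, this change is at most $-\theta t_l+8\theta^2$. If $q<q^*-t_l$, it is at most $-|\theta|t_l+9\theta^2$. In both cases it is at most $-t_l^2/40$. Thus each stage ends, and the numbers $N_l$ of updates satisfy
$$\sum_lN_lt_l^2\le80z.\tag{21}$$

At the end of stage $l$, let $A_l$ be the set of indices $i\le2n$ with
$$\big|(x_i^+)^\top Qx_i^+-(x_i^-)^\top Qx_i^-\big|/2\ge2t_l.$$
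The left side is within $t_l$ of $|Z_{\omega_i}|$. Hence $A_l$ contains every $i$ with $|Z_{\omega_i}|\ge3t_l$ and no $i$ with $|Z_{\omega_i}|<t_l$. It follows that
$$Z_{\omega_i}^2/36\le\sum_lt_l^2\,\mathbf 1\{i\in A_l\}\le(4/3)Z_{\omega_i}^2.\tag{22}$$

*Counting.* An update is specified by a test vector and a sign, so there are $8n$ possible symbols. The order of the updates within a stage does not affect $Q^{-1}$. Thus $A_l$ is determined by a sequence of $l+1$ multisets of symbols. Since $8ne^{-5L}\le n/(\pi_0d)^2\le1/(4\pi_0)$, summing over all multisets, with $N$ denoting their size, gives
$$\sum e^{-5LN}=(1-e^{-5L})^{-8n}\le e^{1/\pi_0}.\tag{23}$$

Form $S$ by choosing one index from each pair $\{i,n+i\}$, uniformly and independently. Let $S'$ be its complement. For any fixed set $A$ of indices,
$$\mathbb E\exp\{(|A\cap S'|-2|A\cap S|)/4\}\le1,$$
because $(e^{1/4}+e^{-1/2})/2\le1$.

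Apply Markov's inequality, and take a union bound over all $l$ and all sequences of multisets that define a positive definite $Q$. By (23), with probability at least $1-e^{-u}$, for all $Z$ and $l$,
$$|A_l\cap S'|\le2|A_l\cap S|+4\big\{5L(N_0+\dots+N_l)+2(l+1)/\pi_0+u\big\}.$$
Multiply by $t_l^2$ and sum over $l$. By (21), $\sum_lt_l^2(N_0+\dots+N_l)\le(4/3)80z$. Take $u=3\log d+2$, which is at most $5L/\pi_0$ by (4). Then (22) gives
$$\sum_{i\in S'}Z_{\omega_i}^2\le96\sum_{i\in S}Z_{\omega_i}^2+CL(z+1/\pi_0).\tag{24}$$
With probability at least $1-2e^{-u}$, both (24) and its version with $S$ and $S'$ exchanged hold for all $Z$.

*Removal of the second sample.* Now let the $2n$ positions be iid uniform. Then $S$ and $S'$ index two independent samples of size $n$. Suppose that the first sample violates (8), and select a violating $Z$ as a function of that sample.

Conditionally on the first sample, $V=\sum_{i\in S'}Z_{\omega_i}^2$ has mean $\mu=\pi_0\|Z\|_{(F)}^2$ and variance at most $\mu$. With conditional probability at least $3/4$, therefore, $|V-\mu|\le2\sqrt\mu\le\mu/2+2$. For a sufficiently large $C_0$, this event and the two versions of (24) would imply (8) for $Z$. Hence (8) fails with probability at most $(8/3)e^{-u}\le d^{-3}$. ∎

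### 6.2 Proof of Theorem 1

The norm $\|G\|_{(F)}$ is the distance from $R$ to the spectrum norm ball of radius $2\delta$. So adding a matrix $W$ to $R$ changes the first term of $F$ by at most
$$\langle G,W\rangle/\delta+\|W\|_{(F)}^2/(2\delta).\tag{25}$$

If (B1) fails, the step changes the first term by at most $-2\eta+\eta/4$. By Mirsky's inequality, it changes the second term by at most $\eta$. Hence $F$ decreases by at least $3\eta/4$.

If (B2) fails, put $t=\|X_0\|_{(N)}\ge\|X_0\|_{(F)}^2$. The first term changes by at most $\eta\langle\Gamma,X_0\rangle+\eta t/4$, and the second by at most $-\eta t/2$. Hence $F$ decreases by at least $\eta$.

Finally, suppose that $w_j$ is multiplied by $e^\zeta$, where $|\zeta|\le\alpha/10$. Write $b_j=b_j^X+b_j^G$ for the two parts of the load. Since $s^2\le2s(s-2\delta)_++4\delta^2$, line $j$ of $R$ has squared norm at most $2\delta b_j^G+4\delta^2$. By (25) and Lemma 1, the change in $F$ is at most
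$$(e^\zeta-1)b_j^G+(e^\zeta-1)^2(b_j^G+2\delta)+\tfrac12(e^{2\zeta}-1)b_j^X-\alpha\zeta\ \le\ (\zeta+2\zeta^2)b_j+\zeta^2-\alpha\zeta.$$
This is at most $-0.3\alpha|\zeta|$ if $b_j>2\alpha$ and $\zeta<0$, and also if $b_j<\alpha/2$ and $\zeta>0$. The weights stay on their grid, so none exceeds 1.

Thus each iteration decreases $F$ by at least $c\min(\eta,\alpha^2)$. We have $F\ge0$, and initially
$$F=\alpha d\log(1/w_0)\le\alpha d\log\{2+\|Y\|_{(S)}/(\pi_0\lambda)\}.$$
The iteration count follows from $\Lambda\le d^2$ and $\delta^2/d\le\alpha\le1$. All three steps still decrease $F$ when made arbitrarily small. Hence a local minimizer is balanced. ∎

### 6.3 Proof of Theorem 3

We verify the hypotheses of Theorem 2. Choose $M^*$ and a set $B_1$ of at most $m$ lines attaining $\Delta_r$. Put $D=(\Theta-M^*)_{-B_1}$. The set $B_0$ will consist of $B_1$, the corrupted lines, and the sets $B_2$ and $B_3$ constructed below. Off these lines we take $\xi_i=\varepsilon_i$ and $\xi_i'=D_{\omega_i}$.

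*Approximation error.* If $\Delta_r=0$, take $B_2$ empty. Otherwise put $b^2=e^7\pi_0\Delta_r^2/m$ and $V=\sum_i\min(D_{\omega_i}^2/b^2,1)$. Then $\mathbb EV\le e^{-7}m$, so $\mathbb Ee^{7V}\le e^m$. By (4) and (6), $P(V>m)\le e^{-6m}\le d^{-3}$.

When $V\le m$, at most $m$ observations have $|D_{\omega_i}|>b$. Let $B_2$ be the set of their rows. Then $\sum_i\xi_i'^2\le mb^2=e^7\pi_0\Delta_r^2$.

*Gaussian errors.* Take $B_3$ empty, and let $\varepsilon=\sum_i\varepsilon_iE_{\omega_i}$. Let $n_1$ be the largest number of observations on a line, and $n_2$ the largest number at one position. Given the positions, $\varepsilon$ has independent centered Gaussian entries.

By [1, Theorem 3.1], the expected spectrum norm of such a matrix is at most $C(\sigma_1+\sigma_2\sqrt{\log d})$. Here $\sigma_1^2$ is the largest sum of variances on a line, and $\sigma_2^2$ is the largest variance. With Gaussian concentration, this gives
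$$\|\varepsilon\|_{(S)}\le C\sigma\big(\sqrt{n_1}+\sqrt{n_2\log d}\big)$$
with probability at least $1-d^{-3}$.

Since $\pi_0d\ge\log d$, the Chernoff bound gives $n_1\le C\pi_0d$ with probability at least $1-d^{-3}$. Also $P(n_2\ge k)\le d^2\pi_0^k/k!$. So, with probability at least $1-d^{-3}$, we have $n_2\le10$ if $\pi_0\le d^{-1/2}$, and $n_2\le C\log d$ otherwise. In both cases $n_2\log d\le C\pi_0d$. Hence $\|\varepsilon\|_{(S)}/\pi_0\le C\sigma\sqrt{d/\pi_0}$.

*Errors with finite variance.* We use Grothendieck's factorization to select lines, as in [16]. Let $\|\varepsilon\|_{\infty\to1}$ be the maximum of $x^\top\varepsilon x'$ over sign vectors $x,x'$. The factorization theorem (see [19]) states that $\varepsilon=D_1ND_2$, where $D_1,D_2$ are nonnegative diagonal matrices with $\operatorname{tr}D_1^2=\operatorname{tr}D_2^2=1$ and $\|N\|_{(S)}\le2\|\varepsilon\|_{\infty\to1}$.

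Let $B_3$ contain the lines whose squared diagonal entry exceeds $2/m$. Then $|B_3|\le m$ and $\|\varepsilon_{-B_3}\|_{(S)}\le4\|\varepsilon\|_{\infty\to1}/m$. Symmetrization and the sub-Gaussian maximal inequality over $2^d$ pairs of sign vectors give $\mathbb E\|\varepsilon\|_{\infty\to1}\le3\sigma\sqrt{nd}$. Since $n\le\pi_0d^2/4$, Markov's inequality gives, with probability at least $1-\gamma$,
$$\|\varepsilon_{-B_3}\|_{(S)}/\pi_0\le6\{\sigma d/(\gamma m)\}\sqrt{d/\pi_0}.$$

In either case $|B_0|\le4m$. Lemma 2 and Theorem 2 bound $\widehat\Theta-M^*$. Deleting the lines of $B_1$ as well and applying the triangle inequality gives (10). ∎

### 6.4 Proof of Theorem 4

The construction is a variant of the missed-row argument in [4]. Assume $d_1\ge d_2$, and choose $r$ disjoint groups of $s$ columns each. Let $\Theta$ equal $U_{jl}$ on the part of row $j$ in group $l$, and zero outside the groups. We call this part the *cell* $(j,l)$. Take the $U_{jl}$ iid $N(0,\tau^2)$. Then $\operatorname{rank}(\Theta)\le r$, and by averaging it suffices to prove the probability bounds for this random matrix.

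*Part (i).* Let $s=\min\{\lfloor L/(8\pi_0)\rfloor,\lfloor d_2/r\rfloor\}$. For small $c$, (4) and $1\le r\le cd_2$ imply $s\ge300$ and $m\le rs/16$.

Take the $n$ positions to be the first $n$ terms of an iid sequence, and consider its first $N$ terms, where $N$ is an independent Poisson variable with mean $2n$. Then $P(N<n)\le2^{n-1}\mathbb E2^{-N}\le1/e$. The Poisson sample misses the cells independently, each with probability $q=e^{-2\pi_0s}\ge e^{-L/4}$.

We have $qd_1\ge s/2$. Indeed, if $\pi_0d\le e$, then $q\ge1/2$. Otherwise $e^L\le4\pi_0d_1$, so $qd_1\ge e^{3L/4}/(4\pi_0)\ge s$.

Fix a collection of at least $r/2$ groups. A row has a missed cell in one of them with probability at least $1-e^{-qr/2}\ge\min(1,qr)/4$. The number of such rows is therefore binomial with mean at least $rs/8$. It exceeds $rs/16$ except with probability $e^{-rs/64}$. This holds for all collections at once, except with probability $2^re^{-rs/64}\le1/20$.

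After any $m\le rs/16$ lines are deleted, at least $r/2$ groups still have a column. On the events above, some surviving row has a missed cell in one of these groups. So an entry of an unobserved cell survives.

Given the data, the value of each unobserved cell is still $N(0,\tau^2)$. Thus all entries of unobserved cells are estimated with error greater than $b$, except with probability $d_1d_2b/\tau$. Choose $\tau=20d_1d_2b$. The total failure probability is at most $1/e+1/10<1/2$.

*Part (ii).* Let $s=\lfloor d_2/r\rfloor$ and $\tau^2=\sigma^2/(\pi_0s)$. If a cell has $N$ observations, its posterior is Gaussian with variance $\tau^2/\{1+N/(\pi_0s)\}$. Since $\mathbb EN=\pi_0s$, each entry in the groups is estimated within $\tau/5$ with probability at most $(2/5)\sqrt2/\sqrt{2\pi}<1/4$.

By Markov's inequality, with probability at least $1/2$, at least $d_1rs/2\ge d_1d_2/4$ entries have error greater than $\tau/5$. Deleting $m$ lines removes at most $d_1d_2/8$ of them. Hence
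$$\|\widetilde\Theta-\Theta\|_{(F,m)}^2\ge d_1d_2\tau^2/200\ge\sigma^2rd/(400\pi_0).\qquad∎$$

## References

[1] A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.*, 2016.

[2] W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

[3] E. J. Candès and B. Recht. Exact matrix completion via convex optimization. *Found. Comput. Math.*, 2009.

[4] E. J. Candès and T. Tao. The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inform. Theory*, 2010.

[5] Y. Chen, S. Bhojanapalli, S. Sanghavi and R. Ward. Completing any low-rank matrix, provably. *J. Mach. Learn. Res.*, 2015.

[6] Y. Chen, Y. Chi, J. Fan, C. Ma and Y. Yan. Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization. *SIAM J. Optim.*, 2020.

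[7] P. Christiano. Online local learning via semidefinite programming. *STOC*, 2014.

[8] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. *ITCS*, 2015.

[9] M. Fazel, H. Hindi and S. Boyd. Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices. *American Control Conference*, 2003.

[10] R. Foygel and N. Srebro. Concentration-based guarantees for low-rank matrix reconstruction. *COLT*, 2011.

[11] E. Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.

[12] I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. *Geometric Aspects of Functional Analysis*, 2017.

[13] J. A. Kelner, J. Li, A. Liu, A. Sidford and K. Tian. Matrix completion in almost-verification time. *FOCS*, 2023. arXiv:2308.03661.

[14] R. H. Keshavan, A. Montanari and S. Oh. Matrix completion from noisy entries. *J. Mach. Learn. Res.*, 2010.

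[15] V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.*, 2011.

[16] C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. *Random Structures Algorithms*, 2017.

[17] S. Negahban and M. J. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. *J. Mach. Learn. Res.*, 2012.

[18] T. Sun and C.-H. Zhang. Calibrated elastic regularization in matrix completion. *NIPS*, 2012.

[19] J. A. Tropp. Column subset selection, matrix factorization, and eigenvalue optimization. *SODA*, 2009.

[20] S. Wang, T. Zhang and Z. Zhang. Adjusting leverage scores by row weighting: a practical approach to coherent matrix completion. arXiv:1412.7938, 2014.

[21] H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
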